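\documentclass[pre,onecolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Long-time growth of magnetic field moments in a random flow with steady shear}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the long-time growth rates $\gamma_n$ of the moments $\langle|\bm B|^{2n}\rangle$
in a kinematic dynamo without replacing the velocity by a linear profile. The flow fills
infinite space, has three components and depends on two coordinates. It consists of a
steady shear and smooth random pulses. The scale of the field along the third axis lies
between the diffusion length and the velocity correlation length. When these scales are
well separated, we prove that $\gamma_n$ is the growth rate of the $n$-th moment of the
length of finite material lines, for every $n\ge1$. The known relation
$\gamma_n=\lambda_n$ to the divergence of infinitesimally close trajectories is therefore
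exact for the energy. For non-degenerate flows with a finite correlation length it fails
for every integer $n\ge2$. At strong shear it is replaced by the linear law
$\gamma_n=n\lambda_1$, up to an order that grows at least logarithmically with the shear
rate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A random flow of a conducting fluid amplifies a weak magnetic field. While the Lorentz
force is negligible, the moments of the field grow exponentially,
$\langle|\bm B|^{2n}\rangle\propto\exp(\gamma_n t)$, and the dependence of $\gamma_n$ on
$n$ measures how fast intermittency develops. This paper concerns the true values of
$\gamma_n$, defined by the limit $t\to\infty$ at a fixed magnetic diffusivity and a fixed
correlation length of the velocity.

The standard theory replaces the velocity by a linear profile \cite{ZRMS,CFKV}. It was
extended to a random flow with strong steady shear by Kogan, Kolokolov and Lebedev
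\cite{KKL} and by Kolokolov, Lebedev and Sizov \cite{KLS}. They reduced the problem to the
motion in the shear plane and found, in the diffusion regime,
\begin{equation}
\gamma_n=\lambda_n ,
\label{old}
\end{equation}
where $\lambda_n$ is the growth rate of the $n$-th moment of an infinitesimal separation.
The linear profile is justified only while all the contributing trajectories stay within
one correlation length. This holds for a time that is logarithmic in the diffusivity.

Less is known about later times. In a strictly planar flow the growth stops
\cite{Zel,Kol}. A third velocity component restores it. For such a flow, white in time,
isotropic in the plane and without shear, Seshasayanan and Alexakis \cite{SA} obtained by
matched asymptotics an energy growth rate that coincides with $\lambda_1$. There are two
views on the higher moments. In Ref.~\cite{Kol} the insensitivity of the three-dimensional
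energy growth to the correlation length is taken as support for the linear theory of
multipoint correlations. On the other hand, Schekochihin {\it et al.} \cite{SCMM} observed
in simulations that the normalized moments saturate; see also Ref.~\cite{DO}. They
explained this heuristically by the finite scale of the flow and of the system, in which
one structure eventually dominates all the moments. Rigorous results include the upper
bound by the topological entropy \cite{KY} and the recent constructions of fast dynamos
\cite{CSV,Rowan}. We know of no determination of the long-time rates of the higher moments
in an unbounded flow with a finite correlation length.

We solve this problem for pulsed flows that do not depend on the coordinate normal to the
shear plane, and for fields that have a small scale along this coordinate. The answer is
$\gamma_n=\ell_n$, where $\ell_n$ is the growth rate of the $n$-th moment of the length of
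{\it finite} material lines. One always has $\ell_1=\lambda_1$. For non-degenerate flows
with a finite correlation length we show that $\ell_n<\lambda_n$ at all integer $n\ge2$,
and that a strong shear gives exactly $\ell_n=n\lambda_1$ over a wide range of $n$.

Several ideas come from elsewhere. Yomdin's theorem \cite{Yomdin} was applied to the
dynamo by Klapper and Young \cite{KY}. The integral that defines $\ell_n$ is the one in
Kozlovski's formula for the entropy \cite{Koz}. The square-root cancellation among
trajectories is the mechanism behind Eq.~(\ref{old}), and it is also the subject of a
conjecture of Faure and Weich \cite{FW} on transfer operators. Our lower bound adapts the
observation that noise in both position and momentum makes a quantum evolution classical
\cite{Holevo}. The strong shear argument is modeled on weak disorder for directed polymers
\cite{polymer}.

The paper is organized as follows. Section \ref{sec:basic} defines the flow, states the
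results and gives an estimate on the evolution matrix. In Section \ref{sec:moments} we
prove matching upper and lower bounds on the magnetic moments. In Section \ref{sec:finite}
we compare $\ell_n$ with $\lambda_n$ and calculate it at strong shear. Section
\ref{sec:discussion} describes the consequences and the limits of the results.

\section{Basic relations}
\label{sec:basic}

The field obeys the induction equation
\begin{equation}
\partial_t\bm B+(\bm v\cdot\nabla)\bm B=(\bm B\cdot\nabla)\bm v+\kappa\nabla^2\bm B,
\qquad \nabla\cdot\bm B=0,
\label{induction}
\end{equation}
with $\kappa>0$. We write $\bm r=(x,y)$ and call the $z$-direction vertical. The velocity
is the steady shear $v_x=sy$ plus a random component that acts by instantaneous pulses.
The units of time and length are the interval between pulses and their correlation length.
The pulse number $j$ occurs at time $j-1$ and displaces the fluid according to
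\[
(\bm r,z)\to\bigl(\bm g_j(\bm r),\,z+h_j(\bm r)\bigr).
\]
All the $\bm g_j$ and $h_j$ are independent, with laws that do not depend on $j$. We denote
the Jacobian matrix by $D\bm g$ and make three assumptions.

\begin{itemize}
\item[(A1)] The map $\bm g$ is an area-preserving diffeomorphism of the plane. The
displacement $\bm g(\bm r)-\bm r$ is statistically homogeneous. It and each of its
derivatives are bounded by non-random constants.
\item[(A2)] There are no fixed unit vectors $\bm p,\bm e$ such that
$\bm p\cdot D\bm g(0)\bm e=0$ with probability one.
\item[(A3)] The field $h$ is homogeneous and Gaussian, with zero mean. Its spectral density
$P(\bm q)$ is continuous, is positive everywhere, and decays faster than any power.
\end{itemize}

No isotropy is assumed, and the amplitude of $h$ may be arbitrarily small. By compactness,
(A2) implies
\begin{equation}
\langle|\bm p\cdot D\bm g(0)\bm e|\rangle\ge c\,|\bm p|\,|\bm e| .
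\label{nondeg}
\end{equation}
Angular brackets denote the ensemble average, supplemented for $\bm B$ by the average over
$z$. The letters $c,C$ stand for positive constants independent of time, of $\kappa$ and
of the wave number $k$ introduced next.

Vertical harmonics evolve independently, so we take
$\bm B=\mathrm{Re}\,[(\bm b,b_z)e^{ikz}]$. Here $\bm b(\bm r)$ is the in-plane part and
$b_z=(i/k)\nabla\cdot\bm b$. The seed $\bm b_0$ is a homogeneous random field, independent
of the flow. It has finite moments of all orders and non-zero power at in-plane wave
numbers below $k$. Let $\gamma_n^+$ and $\gamma_n^-$ be the upper and lower limits of
$t^{-1}\ln\langle|\bm B(t)|^{2n}\rangle$ as $t\to\infty$, the field being taken just before
the pulses. We write $\gamma_n\to\gamma$ if both $\gamma_n^\pm$ tend to $\gamma$ in the
subsequent limit
\begin{equation}
k\to\infty,\qquad \kappa k^2\to0,
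\label{limit}
\end{equation}
taken for a fixed flow. This is the ordering of scales of Ref.~\cite{KLS}, with $1/k$ in
the role of the seed scale.

\subsection{Lagrangian dynamics}

The shear acting for a time $u$ gives the matrix $\hat S_u:(x,y)\to(x+suy,y)$. Put
$\hat S=\hat S_1$ and $\bm f_j=\hat S\bm g_j$. The field is frozen during a pulse, and
between pulses Eq.~(\ref{induction}) is solved by a Gaussian kernel. One period therefore
gives
\begin{equation}
\bm b_j(\bm r')=e^{-\kappa k^2}\int d\bm r\;G\bigl(\bm r'-\bm f_j(\bm r)\bigr)\,
e^{-ikh_j(\bm r)}\,D\bm f_j(\bm r)\,\bm b_{j-1}(\bm r),
\label{step}
\end{equation}
where $G$ is the centered Gaussian density with covariance
$2\kappa\int_0^1du\,\hat S_u\hat S_u^T$. The field stays statistically homogeneous.

Let $\bm\xi_1,\dots,\bm\xi_{t-1}$ be independent vectors with density $G$, and let
$\bm\xi_t=0$. We introduce the trajectories, the evolution matrix and the vertical
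displacement,
\[
\bm R_0=\bm r,\quad \bm R_j=\bm f_j(\bm R_{j-1})+\bm\xi_j,\qquad
\hat W_t(\bm r)=D\bm R_t(\bm r),\qquad
\Theta(\bm r)=\sum_{j=1}^th_j(\bm R_{j-1}).
\]
Iteration of Eq.~(\ref{step}) yields
\begin{equation}
\bm b_t(\bm r')=e^{-\kappa k^2t}\left\lfloor\int d\bm r\;
G\bigl(\bm r'-\bm R_t(\bm r)\bigr)\,e^{-ik\Theta(\bm r)}\,\hat W_t(\bm r)\,
\bm b_0(\bm r)\right\rfloor ,
\label{solution}
\end{equation}
where the floors denote the average over the $\bm\xi_j$. By homogeneity, fixed shifts
$\bm\xi_j$ do not change the law of the random field $\hat W_t(\bm r)$. We set them to zero
except when Eq.~(\ref{solution}) is used.

Let $Q$ be a unit square. The exponents that characterize the flow are
\begin{equation}
\lambda_n=\lim_{t\to\infty}\frac1t\ln\langle\|\hat W_t\|^n\rangle,\qquad
\ell_n=\limsup_{t\to\infty}\frac1t\ln\langle Z_t^n\rangle,\qquad
Z_t=\int_Qd\bm r\,\|\hat W_t(\bm r)\| .
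\label{exponents}
\end{equation}
Within a factor of two, $Z_t$ is the mean length at time $t$ of the material segments that
initially crossed $Q$ parallel to its sides. Homogeneity and Jensen's inequality give
\begin{equation}
\ell_1=\lambda_1,\qquad 0\le n\lambda_1\le\ell_n\le\lambda_n\quad(n\ge1).
\label{jensen}
\end{equation}

\medskip\noindent{\bf Assertion 1.} {\it Under (A1)--(A3), $\gamma_n\to\ell_n$ for every
shear rate and every real $n\ge1$.}
\medskip

To evaluate $\ell_n$ we add a finite correlation length and non-degeneracy. Flows with
these properties are constructed in Section \ref{sec:example}.

\begin{itemize}
\item[(B1)] The restrictions of $\bm g$ to sets more than a unit distance apart are
independent.
\item[(B2)] The pair $(\bm g(0),D\bm g(0))$ has a bounded density on
$\mathbb R^2\times SL(2,\mathbb R)$.
\item[(B3)] For $\bm r\ne0$ and $|\bm p|=1$, the variable
$\bm p\cdot[\bm g(\bm r)-\bm g(0)]$ has a density bounded by $C/\min(r,1)$. The support of
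the pair $(D\bm g(0),D\bm g(\bm r))$ contains an open subset of $SL(2,\mathbb R)^2$.
\end{itemize}

\noindent{\bf Assertion 2.} {\it Under (A1)--(B3), $\ell_n<\lambda_n$ for every shear rate
and every integer $n\ge2$.}

\medskip\noindent{\bf Assertion 3.} {\it Under (A1)--(B3), there are $s_0$ and $c_0>0$,
depending only on the law of $\bm g$, such that for $s\ge s_0$}
\begin{equation}
\ell_n=n\lambda_1\quad(1\le n\le c_0\ln s),\qquad
\gamma_n\to n\lambda_1\quad(0<n\le c_0\ln s).
\label{linear}
\end{equation}

The following picture may help the reader, although the proofs do not rely on it. The
field at a point is collected from the preimage of a small neighborhood, which is a long
thin strip. Different parts of the strip contribute with random phases $k\Theta$, so that
$B^2$ is proportional to its length. A short strip is stretched by a single matrix, which
gives Eq.~(\ref{old}). A long strip samples many independent velocity gradients, and the
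fluctuations of its length are reduced. A strong shear spreads the strip so quickly that
its length self-averages.

\subsection{Evolution matrix}

We shall need the fact that trajectories which follow a few prescribed paths contribute
little to $Z_t$. Fix an integer $N$ and $\epsilon>0$. Given arbitrary points $\bm y_j^i$,
$1\le i\le N$, let $\nu(\bm r)$ be the number of times $0\le j<t$ at which
$\bm R_j(\bm r)$ is farther than $\delta$ from all of $\bm y_j^1,\dots,\bm y_j^N$. We claim
that there are $\delta>0$ and $0<\theta<1$ such that
\begin{equation}
\int_Qd\bm r\;\theta^{\nu(\bm r)}\|\hat W_t(\bm r)\|\le Ce^{\epsilon t}
\label{tube}
\end{equation}
for all realizations of $\bm g_j,\bm\xi_j$, all points $\bm y_j^i$ and all unit squares $Q$.

We use Yomdin's theorem (Theorem 2.1 of Ref.~\cite{Yomdin}) in the following weakened
form. Fix an integer $d\ge2$. Call a curve $[0,1]\to\mathbb R^2$ an arc if its derivatives
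of orders $1,\dots,d$ are bounded by one. Suppose that the derivatives of these orders of a
map of the plane are bounded by $M\ge2$. Then the part of the image of an arc that lies in
any given disc of unit radius is covered by at most $\mu_dM^{3/d}$ arcs, where $\mu_d$
depends only on $d$.

Let $\Lambda\ge2$ bound $\|D\bm f_j\|$. Choose first $d$ and then an integer $p$ so large
that
\[
(N+1)\,\mu_d\,\Lambda^{3p/d}\le e^{\epsilon p}.
\]
Now measure lengths in units of $\delta$. This multiplies the derivatives of order $m$ by
$\delta^{m-1}$. For small $\delta$ the map over $p$ periods therefore satisfies the
hypothesis with $M=\Lambda^p$. Put $\theta=\Lambda^{-p}$.

Start from a straight arc of weight one. Every $p$ periods, replace each arc by two
families of arcs. The first covers the part of its image inside the $N$ discs centered at
the current points $\bm y^i_j$, and inherits its weight. The second covers the whole image,
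and has the weight multiplied by $\theta$. The image fits into $\Lambda^p$ discs, so the
total weight grows by a factor of at most $e^{\epsilon p}$. By induction, the point
$\bm R_{mp}(\bm r)$ with $mp<t$ lies on an arc of weight at least $\theta^{\nu(\bm r)}$.
Hence the length of the image, weighted by $\theta^\nu$, does not exceed the total weight.
The remaining periods, at most $p$ in number, cost a factor $\Lambda^p$. Finally, we
integrate over the segments parallel to the two axes and use
$\|\hat W\|\le|\hat W\bm e_x|+|\hat W\bm e_y|$. This proves Eq.~(\ref{tube}).

\section{Magnetic field moments}
\label{sec:moments}

Here we prove Assertion 1. Only (A1)--(A3) are used.

\subsection{Upper bound}

Fix $n\ge1$, an integer $N\ge n$ and $\epsilon>0$. Take $\delta,\theta$ from
Eq.~(\ref{tube}), and let $\kappa\le1\le k$.

We first show that an unpaired trajectory produces a random phase. Consider points
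$\bm y_1,\dots,\bm y_N$ and $\bm y'_1,\dots,\bm y'_N$. Suppose that one primed point
$\bm y'_*$ is farther than $\delta$ from all the unprimed ones. Then
\begin{equation}
\Bigl\langle\Bigl[\sum_ih(\bm y_i')-\sum_ih(\bm y_i)\Bigr]^2\Bigr\rangle\ge c .
\label{variance}
\end{equation}
Indeed, take a function $\varphi\ge0$ with a smooth compactly supported Fourier transform
$\tilde\varphi$, such that $\varphi(0)=1$ and $\varphi\le1/(2N)$ at $r>\delta$. Let $\mu$
be the measure with masses $+1$ at the primed points and $-1$ at the unprimed ones. Then
$\int\varphi(\bm y-\bm y_*')\,d\mu\ge1/2$. The Cauchy--Schwarz inequality gives
\[
\frac14\le C\int d\bm q\,\frac{|\tilde\varphi|^2}{P}\int d\bm q\,P\,|\tilde\mu|^2 .
\]
The first integral is finite by (A3). The second is the variance in Eq.~(\ref{variance}).

Next we set $\bm r'=0$ in Eq.~(\ref{solution}) and in the corresponding expression for
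$b_z$, where $G$ is replaced by $\nabla G/k$. We split the integral into contributions
$I_{\bm m}$ of the squares $Q+\bm m$, $\bm m\in\mathbb Z^2$. By (A1), on such a square
$\bm R_t$ lies within $Ct^2$ of $\hat S^t\bm m+\sum_j\hat S^{t-j}\bm\xi_j$. Let $w_{\bm m}$
be the maximum of $|G|+|\nabla G|$ over this disc. It does not depend on the pulses. The
lattice $\hat S^t\mathbb Z^2$ has one point in each half-open unit square, and so
\begin{equation}
\sum_{\bm m}w_{\bm m}\le Ct^4\kappa^{-3/2}.
\label{weights}
\end{equation}

Let us average $|I_{\bm m}|^{2N}$ over the $h_j$ and the seed, at fixed $\bm g_j,\bm\xi_j$.
H\"older's inequality for the seed gives
\[
\langle|I_{\bm m}|^{2N}\rangle_{h,b_0}\le w_{\bm m}^{2N}\langle|\bm b_0|^{2N}\rangle
\int\prod_{i=1}^Nd\bm r_i\,d\bm r_i'\;\|\hat W_t(\bm r_i)\|\,\|\hat W_t(\bm r_i')\|\;
e^{-k^2V/2}.
\]
All the points range over $Q+\bm m$, and $V$ is the variance of
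$\sum_i[\Theta(\bm r_i')-\Theta(\bm r_i)]$. Take the unprimed trajectories as the paths
$\bm y_j^i$ in the definition of $\nu$. The $h_j$ are independent, so Eq.~(\ref{variance})
implies $V\ge(c/N)\sum_i\nu(\bm r_i')$. For $k$ above some $k_0(N,\epsilon)$ we conclude
that
\[
e^{-k^2V/2}\le\prod_i\theta^{\nu(\bm r_i')}.
\]
Each primed integration is now bounded by Eq.~(\ref{tube}). Each unprimed integration gives
$Z_t$, calculated on the square $Q+\bm m$. Thus only $N$ factors $Z_t$ appear instead of
$2N$.

We pass from the power $2N$ to $2n$ by Jensen's inequality and then average over the
$\bm g_j$. The sum over $\bm m$ and the average over the $\bm\xi_j$ are performed with
Minkowski's inequality and Eq.~(\ref{weights}). The result is
\begin{equation}
\langle|\bm B(t)|^{2n}\rangle\le C\kappa^{-3n}\,t^{8n}e^{n\epsilon t}\,
\langle|\bm b_0|^{2N}\rangle^{n/N}\,\langle Z_t^n\rangle .
\label{upper}
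\end{equation}
Hence $\gamma_n^+\le\ell_n+n\epsilon$ for all $k\ge k_0$, uniformly in $\kappa$.

\subsection{Reduction to blobs}

A lower bound has to exclude destructive interference at all times. We do this by showing
that the covariance of the field dominates that of an incoherent collection of blobs.

Divide the pulses into blocks of $T+1$, numbered $0,\dots,T$ within each block. In the rest
of this section the constants do not depend on $T$. Before each block we translate the
field by an independent random vector $\bm a$. The field is homogeneous, so this changes
none of its moments, and the law of $\bm a$ is at our disposal. We hold
$\bm g_1,\dots,\bm g_T$ fixed in every block and denote by a bar the average over
everything else. By (A1), there is a non-random disc $\Omega$ of radius $L=CT^2$ whose
interior contains $\bm f_0^{-1}(Q)$ and all the sets
$\bm f_j\circ\dots\circ\bm f_1(Q)$, $0\le j\le T$.

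Let $\chi$ be a real even function whose Fourier transform $\tilde\chi$ is smooth, positive
at $q<1$ and zero at $q\ge1$. Put $\chi_k(\bm r)=k\chi(k\bm r)$. We characterize the field
$\bm b$ at the start of a block by the non-negative matrix
\[
\hat H=\int_\Omega d\bm r\;\overline{(\chi_k*\bm b)(\chi_k*\bm b)^\dagger}.
\]
The translation and the first vertical pulse turn $\bm b$ into
$\bm b'(\bm r)=e^{-ikh_0(\bm r)}\bm b(\bm r-\bm a)$. We claim that, for a suitable law of
$\bm a$, all large $k$ and every integrable test field $\bm\psi$,
\begin{equation}
\overline{\Bigl|\int d\bm r\,\bm\psi^\dagger\bm b'\Bigr|^2}\ge\frac{ck^2}{L^2}
\int_\Omega d\bm r\;(\chi_k*\bm\psi)^\dagger\hat H(\chi_k*\bm\psi).
\label{blobs}
\end{equation}

To prove this, put
$J(\bm a,\bm q)=\int d\bm r\,e^{i\bm q\cdot\bm r}\bm\psi^\dagger(\bm r)\bm b(\bm r-\bm a)$.
The correlation function of $e^{-ikh}$ is
$\exp[k^2\int d\bm q\,P(\bm q)(e^{i\bm q\cdot\bm r}-1)]$. This is the characteristic
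function of a sum of independent centered vectors with density proportional to $P$. Their
number is Poissonian with mean $k^2\int P$. By the local limit theorem for bounded
densities \cite{BR}, the law of the sum is bounded below by $ck^{-2}d\bm q$ on $q\le2k$
when $k$ is large. If $\Pi$ is the density of $\bm a$, the left-hand side of
Eq.~(\ref{blobs}) is therefore at least
\begin{equation}
ck^{-2}\int d\bm a\,\Pi(\bm a)\int_{q\le2k}d\bm q\;\overline{|J(\bm a,\bm q)|^2}.
\label{lhs}
\end{equation}

Now consider $E(\bm r,\bm d)=(\chi_k*\bm\psi)^\dagger(\bm r)\,(\chi_k*\bm b)(\bm r-\bm d)$.
A change of variables gives
\[
\int d\bm r\,e^{i\bm q\cdot\bm r}E(\bm r,\bm d)=\int d\bm a\,J(\bm a,\bm q)
\int d\bm u\,e^{i\bm q\cdot\bm u}\chi_k(\bm u)\chi_k(\bm u+\bm a-\bm d).
\]
The inner integral vanishes at $q>2k$. It is bounded by $\alpha(k(\bm a-\bm d))$, where
$\alpha=|\chi|*|\chi|$ is integrable. The Plancherel and Cauchy--Schwarz relations yield
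\[
\int d\bm r\,|E(\bm r,\bm d)|^2\le Ck^{-2}\int d\bm a\;\alpha(k(\bm a-\bm d))
\int_{q\le2k}d\bm q\,|J(\bm a,\bm q)|^2 .
\]
We integrate over $|\bm d|\le2L$ and choose
\[
\Pi(\bm a)=\mathrm{const}\cdot\frac{k^2}{L^2}\int_{|\bm d|\le2L}d\bm d\;
\alpha(k(\bm a-\bm d)),
\]
where the normalizing constant is independent of $k$ and $L$. Then the quantity (\ref{lhs})
is at least $ck^2L^{-2}\int_{|\bm d|\le2L}d\bm d\int d\bm r\,\overline{|E|^2}$. Keeping only
the region where both $\bm r$ and $\bm r-\bm d$ lie in $\Omega$, we obtain
Eq.~(\ref{blobs}).

Let ${\cal U}$ be the linear operator that takes $\bm b'$ to the end of the block. It is
independent of $\bm b'$. We apply Eq.~(\ref{blobs}) to
$\bm\psi={\cal U}^\dagger[\chi_k(\cdot-\bm r')\bm e_\beta]$, sum over $\beta=x,y$ and
integrate over $\bm r'\in\Omega$. Diagonalizing $\hat H$, we find for the matrix $\hat H'$
of the next block
\begin{equation}
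\mathrm{tr}\,\hat H'\ge cL^{-2}X_k\,\mathrm{tr}\,\hat H,\qquad
X_k=\min_{|\bm e|=1}k^2\int_\Omega d\bm r\int_\Omega d\bm r'\;
\overline{\bigl|\chi_k*{\cal U}[\chi_k(\cdot-\bm r)\bm e]\bigr|^2(\bm r')} .
\label{gain}
\end{equation}
The minimum is over complex vectors. The factor $X_k$ depends only on the fixed pulses of
its own block, so the factors of different blocks are independent and identically
distributed.

Initially $\mathrm{tr}\,\hat H>0$ by the assumption on the seed. By Jensen's inequality and
homogeneity, $\langle(\mathrm{tr}\,\hat H)^n\rangle$ is at most a time-independent multiple
of $\langle|\bm b|^{2n}\rangle$. Times inside a block are covered by the inequality
$\langle|\bm b_{j}|^{2n}\rangle\le\Lambda^{2n}\langle|\bm b_{j-1}|^{2n}\rangle$, which
follows from Eq.~(\ref{step}). Iteration of Eq.~(\ref{gain}) thus gives
\begin{equation}
\gamma_n^-\ge\frac1{T+1}\ln\bigl\langle(cL^{-2}X_k)^n\bigr\rangle .
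\label{block}
\end{equation}

\subsection{Lower bound}

The right-hand side of Eq.~(\ref{block}) involves a single blob and a fixed time. In the
limit (\ref{limit}) the flow can therefore be linearized.

We keep only the blobs for which $\bm y=\bm f_0(\bm r)$ lies in $Q$. Put
$\hat M=D\bm f_0(\bm r)$. Let $\hat W_j(\bm y)$ be the evolution matrices for the pulses
$1,\dots,j$, and let $\hat W=\hat W_T\hat M$. Introduce the coordinate $\bm u$ equal to $k$
times the deviation from the central trajectory. In this coordinate, and up to constant
phases, each map tends to its linear part, each phase $kh_j$ tends to
$\bm u\cdot\nabla h_j$, and the diffusion tends to the identity. These uniformly bounded
operators converge strongly in $L^2$. The profile $\chi(\bm u)\bm e$ thus turns into
\[
\chi(\hat W^{-1}\bm u)\,e^{-i\bm\omega\cdot\hat W^{-1}\bm u}\,\hat W\bm e,\qquad
\bm\omega=\hat M^T\sum_{j=1}^T\hat W_{j-1}^T\nabla h_j ,
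\]
with the gradients taken on the trajectory. The integral over $\bm r'$ in Eq.~(\ref{gain}),
multiplied by $k^2$, converges boundedly to
\begin{equation}
|\hat W\bm e|^2\int\frac{d\bm q}{(2\pi)^2}\,|\tilde\chi(\bm q)|^2\,
|\tilde\chi(\hat W^T\bm q+\bm\omega)|^2 .
\label{overlap}
\end{equation}

At fixed $\bm g_j$ the vector $\bm\omega$ is Gaussian. Its covariance $\hat\Gamma$ lies
between two constant multiples of $\hat M^T\hat K\hat M$, where
$\hat K=\sum_{j<T}\hat W_j^T\hat W_j$. The first and last terms of this sum show that
$\hat\Gamma\ge c(1+\hat W^T\hat W)$. Hence the density of $\bm\omega$ is at least
$c(\det\hat\Gamma)^{-1/2}$ within a unit distance of $-\hat W^T\bm q$, for all $q\le1$.
For unimodular $2\times2$ matrices
\[
\det\hat K=\frac12\sum_{i,j<T}\mathrm{tr}\,
\bigl[(\hat W_j\hat W_i^{-1})^T\hat W_j\hat W_i^{-1}\bigr]\le2Y^2,\qquad
Y(\bm y)=\sum_{0\le i\le j\le T}\|\hat W_j\hat W_i^{-1}\| .
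\]
The average of the quantity (\ref{overlap}) over the $h_j$ is therefore at least
$c|\hat W_T\hat M\bm e|^2/Y$.

We now pass from $\bm r$ to $\bm y$ and average over $\bm g_0$. By homogeneity and area
preservation, $\hat M$ at a fixed $\bm y$ has the law of $D\bm f(0)$. Equation
(\ref{nondeg}), applied to the real and imaginary parts of $\bm e$, gives
$\overline{|\hat W_T\hat M\bm e|^2}\ge c\|\hat W_T\|^2$. Consequently
\begin{equation}
\liminf X_k\ge cX,\qquad X=\int_Qd\bm y\,\frac{\|\hat W_T\|^2}{Y}.
\label{X}
\end{equation}

It remains to compare $X$ with $Z_T$. Put ${\cal Y}=\int_Qd\bm y\,Y$. The Cauchy--Schwarz
inequality gives $Z_T^2\le X{\cal Y}$, and then
\[
\langle X^n\rangle\ge\langle Z_T^n\rangle^2/\langle{\cal Y}^n\rangle .
\]
By area preservation, the term $(i,j)$ of ${\cal Y}$ is at most the integral of
$\|D(\bm f_j\circ\dots\circ\bm f_{i+1})\|$ over $\Omega$. This integral is bounded by a sum
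of $CL^2$ variables, each distributed as $Z_{j-i}$. Since $\ell_n\ge0$, we have
$\langle{\cal Y}^n\rangle\le e^{(\ell_n+\epsilon)T}$ for all large $T$. We also have
$\langle Z_T^n\rangle\ge e^{(\ell_n-\epsilon)T}$ for arbitrarily large $T$. For these $T$,
Eqs.~(\ref{block}), (\ref{X}) and Fatou's lemma give, in the limit (\ref{limit}),
\[
\liminf\gamma_n^-\ge\frac{(\ell_n-3\epsilon)T-C\ln T}{T+1}.
\]
We let $T\to\infty$ and $\epsilon\to0$. Together with Eq.~(\ref{upper}), this proves
Assertion 1. The two bounds also show that the upper limit defining $\ell_n$ is a true
limit.

\section{Flow with a finite correlation length}
\label{sec:finite}

We now assume (B1)--(B3) as well. For integer $n$,
\begin{equation}
\langle Z_t^n\rangle=\int_{Q^n}d\bm r_1\dots d\bm r_n\,
\Bigl\langle\prod_{i=1}^n\|\hat W_t(\bm r_i)\|\Bigr\rangle .
\label{replica}
\end{equation}
We thus have $n$ particles, each carrying a tangent vector. It suffices to consider the
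initial vectors $\bm e_x$ and $\bm e_y$.

\subsection{Arbitrary shear}

By (B2) and Furstenberg's theorem \cite{Furst}, the Lyapunov exponent is positive, so that
$\lambda_1>0$. We use Eq.~(\ref{tube}) with $N=1$ and $\epsilon=\lambda_1/3$, and define
$\beta>0$ by $\theta^{-\beta}=e^\epsilon$. Let $\nu$ be the number of times at which the
first two particles are farther apart than $\delta$.

In the region $\nu\le\beta t$, the integral over $\bm r_2$ is at most $Ce^{2\epsilon t}$.
The contribution of this region to Eq.~(\ref{replica}) grows at a rate of at most
$\lambda_{n-1}+2\lambda_1/3$. This is less than $\lambda_n$, since the monotonicity of
$\lambda_n/n$ implies $\lambda_n\ge\lambda_{n-1}+\lambda_1$.

For the region $\nu>\beta t$, take $\epsilon'>0$ and introduce the norm
\begin{equation}
|\bm e|_*^n=\sum_{t=0}^\infty e^{-(\lambda_n+\epsilon')t}\langle|\hat W_t\bm e|^n\rangle,
\qquad\text{so that}\qquad
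\langle|D\bm f\,\bm e|_*^n\rangle\le e^{\lambda_n+\epsilon'}|\bm e|_*^n .
\label{norm}
\end{equation}
For any positions $\bm y_i$ and vectors $\bm e_i$, H\"older's inequality gives
\begin{equation}
\Bigl\langle\prod_{i=1}^n|D\bm f(\bm y_i)\bm e_i|_*\Bigr\rangle\le
\rho\,e^{\lambda_n+\epsilon'}\prod_{i=1}^n|\bm e_i|_*
\label{holder}
\end{equation}
with $\rho=1$. We claim that for $|\bm y_1-\bm y_2|\ge\delta$ one can take a constant
$\rho<1$ that is independent of $\epsilon'$.

Let ${\cal N}$ be any seminorm whose maximum on the unit circle is one. Put
$A_i={\cal N}(D\bm g(\bm y_i)\bm e_i)$ with $|\bm e_i|=1$. It suffices to bound the ratio
\[
\langle(A_1A_2)^{n/2}\rangle^2/\bigl(\langle A_1^n\rangle\langle A_2^n\rangle\bigr)
\]
away from one. The denominator is positive by (A2). The ratio is continuous in ${\cal N}$,
in the $\bm e_i$ and in $\bm y_1-\bm y_2$. By (B1) it does not depend on the separation
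beyond unit distance. The normalized seminorms form a compact set, so the maximum is
attained. If it were one, $A_1$ and $A_2$ would be proportional with probability one, and
by (B3) on an open set of pairs of matrices. Varying the first matrix alone, we would find
that ${\cal N}$ is constant on an open set. Such a seminorm vanishes identically, which is
a contradiction.

Iteration of Eq.~(\ref{holder}) now shows that the average of
$\rho^{-\nu}\prod_i|\hat W_t(\bm r_i)\bm e_i|_*$ grows at a rate of at most
$\lambda_n+\epsilon'$. The contribution of the region $\nu>\beta t$ therefore grows at a
rate of at most $\lambda_n+\epsilon'-\beta\ln(1/\rho)$. For small $\epsilon'$ this is less
than $\lambda_n$, and Assertion 2 is proved.

\subsection{Strong shear}

In this subsection $s\ge1$, and the constants $c,C,A$ depend only on the law of $\bm g$.
Take the norm (\ref{norm}) of order one, and define the normalized stretching factor
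\[
w=|D\bm f\,\bm e|_*\big/\langle|D\bm f\,\bm e|_*\rangle .
\]
It has mean one, and it is bounded by a constant $A\ge1$ independent of $s$ and
$\epsilon'$. To see the latter, let $\bm p$ maximize the norm
${\cal N}(\bm u)=|\hat S\bm u|_*$ on the unit circle. By convexity,
${\cal N}(\bm p)|\bm p\cdot\bm u|\le{\cal N}(\bm u)\le{\cal N}(\bm p)|\bm u|$. The bound then
follows from (A1) and Eq.~(\ref{nondeg}).

Along each trajectory
$|\hat W_t\bm e|_*\le e^{(\lambda_1+\epsilon')t}|\bm e|_*\prod_{j\le t}w_j$. To prove
$\ell_n=n\lambda_1$, it is thus enough to bound
$\langle\prod_{i\le n}\prod_{j\le t}w_j^i\rangle$ by a time-independent integrable function
of the initial positions.

Call a time an {\it encounter} if the $x$-coordinates of some two particles differ by at
most one. At other times the factors $w^i$ of the next pulse are independent by (B1), and
their product has mean one. We use this product to reweight the law of that pulse. At
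encounters we leave the law unchanged and bound the product by $A^n$. Denoting the
reweighted average by a prime, we obtain
\begin{equation}
\Bigl\langle\prod_{i,j}w_j^i\Bigr\rangle\le\langle A^{n{\cal K}}\rangle' ,
\label{tilt}
\end{equation}
where ${\cal K}$ is the total number of encounters. We estimate ${\cal K}$ by means of the
function
\[
U=\sum_{i<l}|x_i-x_l|^{-1/2}\,\mathbf 1_{|x_i-x_l|\le1}.
\]
It is at least one at encounters and vanishes at other times. If $x_i-x_l$ has a density
bounded by $m$, the mean of its term in $U$ is at most $4\min(m,\sqrt m)$.

Suppose first that the present time is an encounter. After one period the difference
$x_i-x_l$ becomes $(1,s)\cdot[\bm g(\bm y_i)-\bm g(\bm y_l)]$, where $\bm y_i$ are the
present positions. By (B3) its density is at most $CU^2/s$. The mean of $U$ after one
period is therefore at most $Cn^2U/\sqrt s$.

Suppose next that the present time is not an encounter. Until they arrive at the next
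encounter, the particles move as independent copies of a single reweighted particle. After
$t$ periods such a particle has
\[
x_t=\mathrm{const}+\sum_{j=1}^t(1,c_j)\cdot\bm u_j,\qquad c_j=s(t-j+1),
\]
where $\bm u_j$ is its displacement in the pulse $j$. The reweighting involves only the
matrices $D\bm g_j$ on the trajectory. Given these matrices, the $\bm u_j$ are independent
and have their original conditional laws.

Let $m_j$ be the supremum of the conditional density of $\bm p\cdot\bm u_j$ over all unit
$\bm p$. By (A1) and (B2), $m_j\le C/\varpi(D\bm g_j)$, where $\varpi$ is the density of
$D\bm g(0)$. This density has bounded support, so $m_j$ has a bounded mean in the original
law. Since $w\le A$, also $\langle m_j\rangle'\le C$. We use the inequality of Bobkov and
Chistyakov \cite{BC}: if independent real variables have densities bounded by $M_j$, the
density of their sum is bounded by $\sqrt e\,(\sum_jM_j^{-2})^{-1/2}$. The conditional
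density of $x_t$ is hence at most
\[
\sqrt e\,\Bigl(\sum_j\frac{c_j^2}{m_j^2}\Bigr)^{-1/2}\le
\sqrt e\;\frac{\sum_jc_j^2m_j}{\bigl(\sum_jc_j^2\bigr)^{3/2}},
\]
by Jensen's inequality. Averaging over the matrices, we find that the density of $x_t$ is
at most $C/(st^{3/2})$. The same holds for the difference of two independent particles.
This bound is summable over $t$, which is the effect of the shear. The mean of $U$ at the
next encounter, counted as zero if there is none, is therefore at most $Cn^2/s$.

Combining the two cases, we see that from one encounter to the next the mean of $U$ is
multiplied by at most $\zeta=Cn^2/\sqrt s$. If $\zeta\le1$, the probability that
${\cal K}\ge m$ is then at most $(U_0+1)\zeta^{m-1}$, where $U_0$ is the initial value of
$U$. If moreover
\begin{equation}
Cn^2A^n\le\sqrt s/2,
\label{threshold}
\end{equation}
the right-hand side of Eq.~(\ref{tilt}) is at most $1+2A^n(U_0+1)$. This function is
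integrable over $Q^n$. Hence $\ell_n\le n(\lambda_1+\epsilon')$ for every $\epsilon'>0$, and
Eq.~(\ref{jensen}) gives $\ell_n=n\lambda_1$.

For suitable $c_0,s_0$ and $s\ge s_0$, the condition (\ref{threshold}) holds for all
integers $n\le c_0\ln s+2$. Non-integer $n\ge1$ are covered by the monotonicity of
$\ell_n/n$. For $0<n<1$, H\"older's inequality gives
\[
(2-n)\gamma_1^--(1-n)\gamma_2^+\le\gamma_n^-\le\gamma_n^+\le n\gamma_1^+,
\]
and both ends tend to $n\lambda_1$ by Assertion 1. This proves Assertion 3.

The difference from Eq.~(\ref{old}) does not disappear as $s\to\infty$. Put
$\sigma=\partial_xg_y$. One period multiplies the norm $|e_x|+\sqrt s\,|e_y|$ by at most
$s|\sigma|+C\sqrt s$. Conversely, if $|\sigma|\ge2C/\sqrt s$, one period preserves the cone
$|e_y|\le|e_x|/\sqrt s$ and multiplies $|e_x|$ there by at least $s|\sigma|-C\sqrt s$. It
follows that $\lambda_n=\ln\langle|s\sigma|^n\rangle+o(1)$ at fixed $n>0$, and
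\begin{equation}
\lim_{s\to\infty}(\lambda_n-n\lambda_1)=
\ln\frac{\langle|\sigma|^n\rangle}{\langle|\sigma|\rangle^n}.
\label{gap}
\end{equation}
By (B2), $|\sigma|$ is not constant. The limit is therefore positive for $n>1$ and negative
for $n<1$.

\subsection{An example}
\label{sec:example}

We finally exhibit pulses that satisfy all the assumptions. Take Poisson points
$(\bm r_m,u_m)$ of unit intensity in $\mathbb R^2\times(1,\infty)$. Give them the weights
$a_m=u_m^{-2}/\sum_lu_l^{-2}$, where the sum runs over $|\bm r_l-\bm r_m|\le0.05$. The total
weight in a set of diameter $0.05$ is at most one. The largest weight in a given disc of
radius $0.01$ has finite negative moments of all orders. Let $\phi$ be a smooth function
equal to one at $r\le0.3$ and to zero at $r\ge0.4$. Let $P_m$ be polynomials of degree five
with independent coefficients uniform in $[-1,1]$. Define $\bm g$ as the unit-time map of
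the stream function
\[
\varepsilon\sum_ma_m\,\phi(\bm r-\bm r_m)\,P_m(\bm r-\bm r_m),
\]
with a small fixed $\varepsilon$. Then (A1) and (B1) hold.

The derivative of $\bm g$ with respect to a coefficient of $P_m$ is $\varepsilon a_m$ times
the velocity generated by the corresponding monomial cut off by $\phi$, with an error
$O(\varepsilon^2a_m)$ in $C^1$. Take the heaviest point within $0.01$ of the origin. Its
five coefficients of degrees one and two are mapped injectively to $(\bm g(0),D\bm g(0))$,
with a Jacobian of at least $c(\varepsilon a_m)^5$. Averaging over $a_m$ gives (B2), and
hence (A2).

For $r\le0.2$, the increment $\bm p\cdot[\bm g(\bm r)-\bm g(0)]$ is monotone in one of the
quadratic coefficients of the same point, with a slope of at least $c\varepsilon a_mr$. For
$r>0.2$ we use instead a linear coefficient of the heaviest point within $0.01$ of
$-0.25\,\bm r/r$. Its function $\phi$ equals one near the origin and zero near $\bm r$, so
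the slope is at least $c\varepsilon a_m$. This gives the density bound in (B3). Lastly,
polynomials of degree five have arbitrary second derivatives at two distinct points. Using
one polynomial if $r\le0.2$ and two if $r>0.2$, we see that the map from the coefficients
to $(D\bm g(0),D\bm g(\bm r))$ is a submersion where all coefficients vanish. This gives
the open set required in (B3).

\section{Discussion}
\label{sec:discussion}

We have expressed the long-time growth rates of the magnetic moments through the stretching
of finite material lines. The answer is determined by the motion in the shear plane. The
vertical motion is needed to escape the antidynamo theorem. Its amplitude and spectrum
affect how large $k$ must be, but they do not enter the limiting rates.

The relation (\ref{old}) survives at infinite time for the energy. For integer $n\ge2$,
Eq.~(\ref{upper}) and Assertion 2 show that it can last at most for a time of order
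$\ln(1/\kappa)$. A correlation function of order $2n$ is bounded by the corresponding
moment, so the same restriction applies to the law $\exp(\lambda_nt)$ found in
Ref.~\cite{KLS} for collinear geometries. Thus the linear profile can give the correct
growth of the energy while it gives incorrect growth of all the higher even moments.

At strong shear the growth rate of the kurtosis $\langle B^4\rangle/\langle B^2\rangle^2$
tends to zero, whereas the linear profile predicts the positive value (\ref{gap}). This
happens in infinite space and for ensemble averages. Its cause is self-averaging along
material lines, which differs from the dominance of one structure in a finite box proposed
in Ref.~\cite{SCMM}. The statement concerns exponents in the limit (\ref{limit}). We have
not shown that the kurtosis is bounded at fixed $k$ and $\kappa$.

The proofs use the pulsed character of the flow, its independence of $z$ and the largeness
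of $k$. They do not cover Gaussian white noise in continuous time or flows that depend on
all three coordinates. If the seed also contains harmonics with $k\sim1$, only the lower
bound is established. We also do not know whether the range $n\le c_0\ln s$ is optimal.

\end{document}
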